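\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\qmin}{\underline{q}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{A Characterization of Non-Obviously Manipulable Rank-Minimizing Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rank-minimizing (RM) mechanisms assign objects so as to minimize the average rank. \citet{troyan2024} shows that they are not obviously manipulable (NOM) when ties are broken with full support, and leaves open which other selection rules are NOM. I give a necessary and sufficient condition, valid for all capacities and all rank-efficient mechanisms. I also determine every pattern of worst-case guarantees that the NOM mechanisms in this class can offer. In particular, every market has a deterministic, polynomial-time RM mechanism that is NOM. Finally, a single condition on capacities decides both whether serial dictatorship tie-breaking is NOM and whether uniform tie-breaking remains NOM when lotteries are evaluated by expected utility.
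\end{abstract}

\section{Introduction}

School districts and placement programs commonly judge an assignment by how high on their lists the participants are placed. A \emph{rank-minimizing (RM) mechanism} makes this its objective, and chooses an allocation with the lowest average rank. Such mechanisms are not strategyproof \citep{featherstone2020}, so it matters how easy they are to manipulate. \citet{troyanmorrill2020} propose a test. A mechanism is \emph{not obviously manipulable (NOM)} if no misreport improves an agent's worst case or her best case.

Several allocations may share the lowest average rank, so an RM mechanism needs a selection rule. \citet{troyan2024} proves that the mechanism is NOM if the rule has \emph{full support}, meaning that every rank-minimizing allocation has positive probability. Without full support, he shows that breaking ties by serial dictatorship is NOM in unit capacity markets, and he gives two examples that are obviously manipulable. He leaves the general characterization open. It is the relevant question for a designer who has a secondary objective, or who cannot use a lottery.

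My main result (Theorem \ref{thm:char}) provides this characterization. Given a report, go down the list until the objects listed so far have enough seats for all agents. Call the position reached the \emph{critical rank}, and the objects above it the \emph{contested set}. An RM mechanism is NOM if and only if each agent's worst-case rank (a) is at most one better than the critical rank, and (b) depends on her report only through the contested set. The theorem makes no assumption on supports or capacities. Nor is it specific to the average rank: it holds for every mechanism that selects only allocations with an undominated rank distribution.

Theorem \ref{thm:char} shows that the only worst-case favor an NOM mechanism can grant is a promise of the form ``if you rank the set $S$ on top, you will be placed in $S$.'' Theorem \ref{thm:scheme} says which promises can be made together. The set $S$ must be maximal among the sets that cannot seat everyone, and the number of agents who receive the promise cannot exceed the smallest capacity in $S$. There are no other restrictions. It follows that randomization is never needed for NOM.

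I then turn to the two standard selection rules. Serial dictatorship tie-breaking is NOM exactly when the capacities satisfy a condition that I call \emph{regularity} (Theorem \ref{thm:sd}). Every market with equal capacities is regular. The same condition decides whether uniform tie-breaking passes a stronger test, in which agents take expectations over the mechanism's lottery (Theorem \ref{thm:uniform}). Some RM mechanism that treats equals equally passes this stronger test in every market, except for one explicit family with three objects (Theorem \ref{thm:ete}).

In sum, what matters for NOM is how a selection rule treats an agent at and just above her critical rank. Full support is one way to get this right, and the results below describe all of the others.

\subsection*{Related literature}

The closest paper is \citet{troyan2024}, whose model I use.\footnote{Numbered results from that paper refer to arXiv:2206.11359.} Two of my tools develop arguments of his. The test profiles of Lemma \ref{lem:test} extend the unit capacity construction in his Claim 1, and Lemma \ref{lem:exchange} generalizes the two-agent swap in his three-object examples. The critical object also appears in his proof. Rank efficiency, weighted rank objectives and serial dictatorship tie-breaking are due to \citet{featherstone2020}.

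Other work on RM mechanisms asks different questions. \citet{nikzad2022} and \citet{ortegaklein2023} study their performance in large markets, and \citet{tasnim2024} study heuristic manipulations. \citet{okumura2024} shows that truth-telling is undominated under RM mechanisms satisfying a strong form of equal treatment, and that this can fail if agents may refuse their assignments. His Lemma 2, like Troyan's proof, contains the observation that no agent is placed below her critical rank.

Studying NOM through the outcomes that an agent can rule out is familiar from voting; see \citet{azizlam2021} and the characterization for tops-only rules by \citet{arribillaga2024}. In fair division with additive utilities, \citet{psomasverma2022} apply NOM to expected utilities. They also obtain an NOM utilitarian mechanism by breaking ties so that no agent always wins them, an idea that Lemma \ref{lem:separate} shares.

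\section{Model}

\subsection{Preferences and allocations}

A \textbf{market} consists of agents $I=\{1,\ldots,N\}$, a set $O$ of $M$ objects, and integer capacities $q_o\geq1$, where $N,M\geq2$. For $X\subseteq O$, write $q(X)=\sum_{o\in X}q_o$. I assume $q(O)\geq N$. An outside option, if there is one, is an object with capacity $N$.

A preference, or \textbf{report}, is a strict ranking $P:p_1,\ldots,p_M$ of the objects, best first. The objects of a report $P'$ are written $p'_1,\ldots,p'_M$. The \textbf{rank} of $p_m$ is $r_P(p_m)=m$. Let $T_m(P)=\{p_1,\ldots,p_m\}$, with $T_0(P)=\emptyset$. I say that $P$ \textbf{ranks $X$ on top} if $X=T_{|X|}(P)$.

A set $X$ is \textbf{scarce} if $q(X)<N$. It is a \textbf{maximal scarce set} if, in addition, no larger set containing it is scarce. The \textbf{critical rank} and the \textbf{contested set} of $P$ are
\[
k(P)=\min\{m:q(T_m(P))\geq N\},\qquad S(P)=T_{k(P)-1}(P),
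\]
and $p_{k(P)}$ is its \textbf{critical object}. Note that if $S$ is a maximal scarce set, then $S(P)=S$ exactly when $P$ ranks $S$ on top.

An \textbf{allocation} $\alpha$ gives each agent $i$ one object $\alpha_i$, subject to the capacities. Given a profile of reports $(P_1,\ldots,P_N)$, let $n_m(\alpha)$ be the number of agents whose object has rank at most $m$. The vector of these numbers is the \textbf{rank distribution}. An allocation is \textbf{rank-efficient} if no allocation has a rank distribution that is weakly larger in every coordinate and strictly larger in one. Given weights $v_1<\cdots<v_M$, an allocation is \textbf{$v$-minimizing} if it minimizes
\[
\sum_{i\in I}v_{r_{P_i}(\alpha_i)}=Nv_M-\sum_{m<M}(v_{m+1}-v_m)\,n_m(\alpha).
\]
By this identity, every $v$-minimizing allocation is rank-efficient. The \textbf{rank-minimizing} allocations are those for $v_m=m$.

\subsection{Mechanisms}

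A \textbf{mechanism} $\psi$ maps each profile to a lottery over allocations. It is rank-efficient, $v$-minimizing, or RM if every allocation that it selects with positive probability has the corresponding property.\footnote{\citet{featherstone2020} defines rank efficiency through the expected rank distribution of a lottery. A lottery that is rank-efficient in his sense contains only rank-efficient allocations, so the class studied here contains his.} A $v$-minimizing mechanism has \textbf{full support} if it always gives positive probability to every $v$-minimizing allocation. A mechanism satisfies \textbf{equal treatment of equals (ETE)} if agents with the same report receive the same lottery over objects.

Two selection rules are of special interest. The \textbf{uniform mechanism} $U^v$ draws uniformly from the $v$-minimizing allocations. By symmetry, it satisfies ETE. The \textbf{serial dictatorship mechanism} $SD^v$ starts from the $v$-minimizing allocations and takes the agents in a fixed order. Each agent in turn keeps only the remaining allocations that are best for her, until one is left. For $v_m=m$, these are the URM and RM-SD mechanisms of \citet{troyan2024}.

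\subsection{Non-obvious manipulability}

Fix a mechanism. The \textbf{range} $R_i(P)$ is the set of objects that agent $i$ receives with positive probability at some profile in which she reports $P$. Her \textbf{worst-case rank} is
\[
w_i(P)=\max_{o\in R_i(P)}r_P(o).
\]
The next definition is the one used by \citet{troyan2024}, who credits its extension to random mechanisms to \citet{demeulemeester2022}.

\begin{defn}\label{def:nom}
A mechanism is \textbf{not obviously manipulable (NOM)} if, for every agent $i$, true preference $P$ and report $P'$,
\begin{enumerate}
\item[(i)] $\max_{o\in R_i(P)}r_P(o)\leq\max_{o\in R_i(P')}r_P(o)$, and
\item[(ii)] $\min_{o\in R_i(P)}r_P(o)\leq\min_{o\in R_i(P')}r_P(o)$.
\end{enumerate}
If either inequality fails, $P'$ is an \textbf{obvious manipulation} at $P$.
\end{defn}

Definition \ref{def:nom} ignores how likely an outcome is. An agent who understands the lottery may prefer to average over it, and to consider best and worst cases only with respect to the other agents. A utility function $u:O\to\mathbb{R}$ is \textbf{consistent} with $P$ if $u(p_1)>\cdots>u(p_M)$. Let $V_i(P,u)$ and $\bar V_i(P,u)$ be the minimum and the maximum, over the others' reports, of $i$'s expected utility when she reports $P$.

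\begin{defn}\label{def:exp}
A mechanism is \textbf{NOM in expectation} if $V_i(P,u)\geq V_i(P',u)$ and $\bar V_i(P,u)\geq\bar V_i(P',u)$ for all $i$, $P$, $P'$ and all $u$ consistent with $P$.
\end{defn}

The two definitions agree for deterministic mechanisms, and in general the second implies the first. Indeed, if (i) fails, then giving very low utility to the objects of rank $w_i(P)$ or worse makes $V_i(P,u)<V_i(P',u)$. The argument for (ii) is symmetric.

\section{Results}

I first characterize NOM and describe the guarantees that it permits. I then study the serial dictatorship and uniform mechanisms. All proofs are in the appendix.

\subsection{Mechanisms with arbitrary support}

A rank-efficient mechanism always has $w_i(P)\leq k(P)$. The question is when it may do better for an agent.

\begin{thm}\label{thm:char}
A rank-efficient mechanism, and in particular an RM mechanism, is NOM if and only if the following hold for every agent $i$:
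\begin{enumerate}
\item[(a)] $w_i(P)\geq k(P)-1$ for every report $P$;
\item[(b)] $w_i(P)=w_i(P')$ whenever $S(P)=S(P')$.
\end{enumerate}
\end{thm}

The idea of the proof is that the selection rule has very little influence on the range. For each $m\leq k(P)-2$, the other agents can report so that every rank-efficient allocation gives $p_m$ to agent $i$. The rule can therefore spare her at most the two objects $p_{k(P)-1}$ and $p_{k(P)}$. If it spares her both, then an agent who ranks these two in the opposite order gains by swapping them. If it spares her the critical object at one report, it must do so at every report with the same contested set. These turn out to be the only two things that can go wrong.

Both do occur. The mechanism in Proposition 4 of \citet{troyan2024} violates (b). For (a), take three agents and objects $a,b,z$ with capacities $1,1,3$. The first agent in RM-SD is sure to get $a$ if she reports $a,b,z$, although the critical rank is 3. If her true preference is $a,z,b$ and she reports it, she may get $z$.

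Conditions (a) and (b) hold whenever $w_i(P)=k(P)$ for all $i$ and $P$. This gives Troyan's theorem as a special case.

\begin{cor}\label{cor:full}
Every rank-efficient mechanism that satisfies ETE is NOM, and so is every $v$-minimizing mechanism with full support.
\end{cor}

The next result says when a designer can go wrong, and by how much.

\begin{prop}\label{prop:bad}
If $M=2$, or if every capacity is at least $N$, then every rank-efficient mechanism is NOM. In every other market, some deterministic RM mechanism is obviously manipulable. Under a rank-efficient mechanism, no misreport improves an agent's worst case by more than two ranks, and this bound is attained.
\end{prop}

\subsection{Guarantees and deterministic mechanisms}

A \textbf{protection scheme} $D$ specifies a set of agents $D_S\subseteq I$ for each nonempty maximal scarce set $S$. Agent $i$ is \textbf{protected at $P$} if $P$ ranks such a set $S$ on top and $i\in D_S$. A mechanism \textbf{implements} $D$ if
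\[
w_i(P)=\begin{cases}k(P)-1&\text{if $i$ is protected at $P$,}\\ k(P)&\text{otherwise.}\end{cases}
\]
Full-support mechanisms implement the empty scheme, in which nobody is protected.

\begin{thm}\label{thm:scheme}
A rank-efficient mechanism is NOM if and only if it implements a protection scheme. For a scheme $D$ and any weights $v$, the following are equivalent:
\begin{enumerate}
\item[(a)] some rank-efficient mechanism implements $D$;
\item[(b)] $|D_S|\leq\min_{o\in S}q_o$ for every nonempty maximal scarce set $S$;
\item[(c)] some $v$-minimizing mechanism implements $D$.
\end{enumerate}
If $M\geq3$, the mechanism in (c) can be chosen to be deterministic.\footnote{This needs $M\geq3$. With two agents and two objects of capacity one, no deterministic mechanism implements the empty scheme, because a conflict over an object has only one loser.}
\end{thm}

The bound in (b) is the smallest capacity in $S$, although $S$ has $q(S)$ seats. The reason is that all the protected agents may rank the same object first, and rank efficiency may then require one of them to leave $S$. On the other hand, promises that concern different sets never conflict.

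Applying the construction to the empty scheme gives the following.

\begin{cor}\label{cor:det}
In every market there is a deterministic RM mechanism that is NOM. Its outcome can be computed in time polynomial in $N$ and $M$.
\end{cor}

\subsection{Serial dictatorship}

Let $\qmin$ be the smallest capacity, and let $C$ be the set of objects with that capacity. Call the market \textbf{regular} if at least one of the following holds:
\begin{enumerate}
\item[(R1)] every two objects have total capacity at least $N$;
\item[(R2)] $q(C)\geq N$, and every object outside $C$ has capacity at least $N-\qmin$.
\end{enumerate}
Every market with equal capacities is regular, and remains so if an outside option is added.

\begin{thm}\label{thm:sd}
For any weights $v$ and any order of the agents, $SD^v$ is NOM if and only if the market is regular.
\end{thm}

This contains Proposition 2 of \citet{troyan2024}, on unit capacity markets. It also qualifies his Proposition 3, which states that RM-SD is obviously manipulable if $M\geq3$, $N\geq4$ and some capacity exceeds one. His proof treats four agents and capacities $1,2,1$, a market that is not regular. The proposition is correct as a statement that such markets exist, but it does not hold for all of them. With six agents and three objects of capacity two, for example, RM-SD is NOM.

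\subsection{Non-obvious manipulability in expectation}

The uniform mechanism is always NOM. Whether this conclusion can be strengthened to Definition \ref{def:exp} depends on the same condition.

\begin{thm}\label{thm:uniform}
For any weights $v$, the uniform mechanism $U^v$ is NOM in expectation if and only if the market is regular.
\end{thm}

To see what fails, take four agents and objects $a,b,z$ with capacities $1,2,1$. An agent who truthfully reports $a,b,z$ can receive $z$ with probability $1/2$. If she reports $b,a,z$, this probability never exceeds $1/3$. So if she is almost indifferent between $a$ and $b$, the misreport improves her worst-case expected utility.

The deterministic mechanism of Corollary \ref{cor:det} is NOM in expectation in every market. The last result determines when this property can be combined with equal treatment.

\begin{thm}\label{thm:ete}
Suppose that $M=3$ and that two objects with different capacities form a scarce set. Then no rank-efficient mechanism satisfies ETE and is NOM in expectation. In every other market, and for any weights $v$, some $v$-minimizing mechanism has both properties.
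\end{thm}

\section{Conclusion}

This paper determines which RM mechanisms are NOM, and shows that the answer is the same for all rank-efficient mechanisms. A designer may favor particular agents, but she can improve their worst case by only one rank. She must also apply the favor to every report with the same contested set, and limit it to as many agents as the smallest object in that set can hold.

Two limitations should be noted. First, the mechanisms built for Theorems \ref{thm:scheme} and \ref{thm:ete} treat a small family of profiles specially. They settle what is possible, but they also show how little of a mechanism a worst-case criterion examines. Second, for NOM in expectation I have settled the uniform mechanism and the question of existence, but I have not characterized all the mechanisms that satisfy it.

\section*{Appendix: Proofs}

When the reports are clear, I write $k=k(P)$, $k'=k(P')$ and $T_m=T_m(P)$. The \emph{holders} of an object are the agents assigned to it.

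\subsection*{Proof of Theorem \ref{thm:char}}

Call position $m$ of a report $P$ \textbf{forced} if $m=1$, or if $T_{m-1}\cup\{o\}$ is scarce for some object $o$ ranked below $p_m$. In that case I also call the object $p_m$ forced. This notion depends only on $P$ and the market. The first two lemmas show that an agent can be made to take a forced object, and can always be moved away from an unforced one.

Fix an agent $i$, a report $P$, a position $m$, and a scarce set $F$ with $T_{m-1}\subseteq F$ and $p_m\notin F$. A \textbf{test allocation} for $(i,P,m,F)$ is an allocation $\alpha$ that has $\alpha_i=p_m$ and fills every object of $F$ to capacity. One exists because $q(F)\leq N-1$ and $q(O)\geq N$, and the holders of the objects in $F$ can be chosen freely from $I\setminus\{i\}$. A \textbf{test profile} for $\alpha$ is a profile in which $i$ reports $P$, each $j\neq i$ ranks $\alpha_j$ first, and each $j$ with $\alpha_j\in F$ ranks $F$ on top.

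\begin{lem}\label{lem:test}
At a test profile for $\alpha$:
\begin{enumerate}
\item[(a)] $\alpha$ is $v$-minimizing for every $v$, and every rank-efficient allocation has the same rank distribution as $\alpha$;
\item[(b)] if $m=1$ or $|F|\geq m$, then $\alpha$ is the only rank-efficient allocation;
\item[(c)] if $m\geq2$, then every rank-efficient allocation gives rank $m$ either to $i$ or to an agent who holds $p_1$ in $\alpha$.
\end{enumerate}
\end{lem}

\emph{Proof.} Under $\alpha$, agent $i$ has rank $m$ and all others have rank 1. Let $\beta$ be any allocation. Either $i$ has rank at least $m$ under $\beta$, or $\beta_i\in F$. In the second case, one of the $q(F)$ agents whom $\alpha$ places in $F$ is outside $F$ under $\beta$, and her rank is at least $|F|+1\geq m$. So in both cases someone has rank at least $m$, and $n_\ell(\beta)\leq n_\ell(\alpha)$ for all $\ell$. This proves (a).

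Now let $\beta$ be rank-efficient. If $m=1$, everyone gets her first choice, so $\beta=\alpha$. If $|F|\geq m$, the second case would produce a rank above $m$, contrary to (a). So $i$ has rank $m$ and everyone else has rank 1, and again $\beta=\alpha$. For (c), agent $i$ and the $q_{p_1}$ holders of $p_1$ in $\alpha$ all rank $p_1$ first. One of them does not get it, and by (a) her rank is $m$. \done

\begin{lem}\label{lem:exchange}
Let $\alpha$ be rank-efficient at a profile in which $i$ reports $P$, and let $\alpha_i=p_m$. Then every object in $T_{m-1}$ is full, and so $m\leq k$. If $m$ is unforced, the following hold for every holder $j$ of $p_1$:
\begin{enumerate}
\item[(a)] $j$ ranks $p_1$ first and ranks $T_{m-1}$ on top;
\item[(b)] moving $i$ to $p_1$ and $j$ to her $m$th choice gives an allocation with the same rank distribution as $\alpha$.
\end{enumerate}
\end{lem}

\emph{Proof.} If $T_{m-1}$ had a vacant seat, moving $i$ there would improve the rank distribution. So $T_{m-1}$ is filled by agents other than $i$. It is therefore scarce, and $m\leq k$.

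Let $m$ be unforced, so that $m\geq2$. No object $o$ ranked below $p_m$ is full, since otherwise $q(T_{m-1})+q_o\leq N-1$ and $m$ would be forced. Hence, once $i$ is removed, every object outside $T_{m-1}$ has a vacant seat. Let $o^*$ be $j$'s best object outside $T_{m-1}$, so that $r_{P_j}(o^*)\leq m$. Move $i$ to $p_1$ and $j$ to $o^*$. This replaces the two ranks $m$ and $r_{P_j}(p_1)$ by $r_{P_j}(o^*)$ and $1$. Since $\alpha$ is rank-efficient, we must have $r_{P_j}(o^*)=m$ and $r_{P_j}(p_1)=1$. Both statements follow. \done

\medskip
I call the move in Lemma \ref{lem:exchange}(b) an \textbf{exchange} with $j$. If $\alpha$ is $v$-minimizing, so is the result of an exchange. Given a mechanism, call an object \textbf{certain} at $(i,P)$ if $i$ receives it with probability one at some profile in which she reports $P$.

\begin{lem}\label{lem:range}
For any rank-efficient mechanism, agent $i$ and report $P$:
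\begin{enumerate}
\item[(a)] $R_i(P)\subseteq T_k$, and every forced object is certain at $(i,P)$;
\item[(b)] the forced positions form an initial segment that includes every $m\leq k-2$;
\item[(c)] position $k$ is unforced if and only if $S(P)$ is a nonempty maximal scarce set;
\item[(d)] the set consisting of the forced objects and $p_k$ is not scarce.
\end{enumerate}
\end{lem}

\emph{Proof.} (a) The inclusion is in Lemma \ref{lem:exchange}. If $m$ is forced, apply Lemma \ref{lem:test}(b), with $F=\emptyset$ when $m=1$, and otherwise with the scarce set $F=T_{m-1}\cup\{o\}$ from the definition.

(b) An object $o$ showing that $m$ is forced shows the same for every earlier position. For $2\leq m\leq k-2$, take $o=p_{m+1}$.

(c) If $k=1$, then $k$ is forced and $S(P)$ is empty. If $k\geq2$, the set $S(P)\cup\{p_k\}$ is not scarce. So $k$ is unforced exactly when no object at all can be added to $S(P)$ without destroying scarcity.

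(d) If $k=1$ or $k-1$ is forced, the set contains $T_k$. Otherwise it contains $T_{k-2}\cup\{p_k\}$, which is not scarce because $k-1$ is unforced. \done

\medskip
Since $p_1$ is certain at $(i,P)$, the best-case requirements in Definitions \ref{def:nom} and \ref{def:exp} hold for every rank-efficient mechanism. From now on, only worst cases need to be compared.

\subsubsection*{Necessity}

Suppose that (a) fails, so $w_i(P)\leq k-2$. Let $P^*$ be $P$ with $p_{k-1}$ and $p_k$ swapped. Position $k-1$ of $P^*$ is forced, because $p_{k-1}$ is ranked below it and $T_{k-2}\cup\{p_{k-1}\}$ is scarce. So $w_i(P^*)\geq k-1$. But $R_i(P)\subseteq T_{k-2}(P)=T_{k-2}(P^*)$. Hence $P$ is an obvious manipulation at $P^*$.

Suppose that (a) holds and (b) fails. Then there are reports with $S(P)=S(P')$, and hence $k=k'$, such that $w_i(P)=k$ and $w_i(P')=k-1$. Since $R_i(P')\subseteq S(P')=T_{k-1}(P)$, the report $P'$ is an obvious manipulation at $P$.

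\subsubsection*{Sufficiency}

Assume (a) and (b), and fix a true preference $P$ and a report $P'$. If $R_i(P')$ contains an object outside $S(P)$, that object has true rank at least $k\geq w_i(P)$, and we are done. So suppose that $R_i(P')\subseteq S(P)$.

Then $R_i(P')$ is scarce. By Lemma \ref{lem:range}(a) and (d), it does not contain $p'_{k'}$. Position $k'$ of $P'$ is therefore unforced, and $S(P')$ is a maximal scarce set by Lemma \ref{lem:range}(c). Condition (a) gives $w_i(P')=k'-1$, and so $R_i(P')=S(P')$ by Lemma \ref{lem:range}(a) and (b). Since $S(P')$ is maximal and lies in the scarce set $S(P)$, the two sets are equal. Condition (b) now gives $w_i(P)=k-1$. Finally, $p_{k-1}\in S(P)=R_i(P')$, so the misreport does not improve the worst case. \done

\subsection*{Proof of Corollary \ref{cor:full}}

Suppose that everyone reports $P$. Every allocation places some agent outside $S(P)$, and by Lemma \ref{lem:exchange} a rank-efficient allocation gives her $p_k$. Under ETE, each agent therefore receives $p_k$ with positive probability. The same holds under full support, since permuting the agents preserves the rank distribution at this profile. Thus $w_i(P)=k(P)$ for all $i$ and $P$, and Theorem \ref{thm:char} applies. \done

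\subsection*{Proof of Proposition \ref{prop:bad}}

The proof uses the worst-case ranks under serial dictatorship.

\begin{lem}\label{lem:sd}
Under $SD^v$, let agent $i$ be $\tau$th in the order. If $\tau>q_{p_1}$, then $w_i(P)=k$. If $\tau\leq q_{p_1}$, then $w_i(P)$ is the last forced position of $P$.
\end{lem}

\emph{Proof.} Let $\tau>q_{p_1}$. Then $q_{p_1}<N$, so $k\geq2$. Take a test allocation for $(i,P,k,S(P))$ in which the first $q_{p_1}$ agents in the order hold $p_1$. At a test profile, this allocation is $v$-minimizing and gives these agents their first choice, so $SD^v$ gives them $p_1$ as well. By Lemma \ref{lem:test}(c), agent $i$ gets $p_k$.

Let $\tau\leq q_{p_1}$, and suppose that $i$ receives an unforced object at some profile. Fewer than $q_{p_1}$ agents precede $i$, so some holder $j$ of $p_1$ comes after her. An exchange with $j$ gives a $v$-minimizing allocation that is unchanged for all agents before $i$ and is better for $i$. This contradicts the definition of $SD^v$. So $i$ receives only forced objects, and by Lemma \ref{lem:range}(a) she can receive each of them. \done

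\medskip
If every capacity is at least $N$, then $w_i(P)=k(P)=1$ always. If $M=2$, then $k\leq2$, and two different reports have the same contested set only when $k=1$ for both. In either case the conditions of Theorem \ref{thm:char} hold.

In any other market, there is a nonempty maximal scarce set $S\neq O$. Since $M\geq3$, two different reports $P$ and $P'$ rank $S$ on top. Run RM-SD with agent 1 first if she reports $P'$, and last otherwise. By Lemmas \ref{lem:range}(c) and \ref{lem:sd}, $w_1(P')<k=w_1(P)$, which violates condition (b).

For the bound, fix a true preference $P$ and a report $P'$. Let $X\subseteq R_i(P')$ be the set of forced objects of $P'$. Since $w_i(P)\leq k$, it suffices to show that $X$ contains an object of true rank at least $k-2$. Suppose not. Then $k\geq4$ and $X\subseteq T_{k-3}(P)$. Write $X=T_{m-1}(P')$, where $m$ is the first unforced position of $P'$. One of $p_{k-2}$ and $p_{k-1}$ differs from $p'_m$; call it $o$. Then $P'$ ranks $o$ below $p'_m$, and $X\cup\{o\}\subseteq S(P)$ is scarce. So $m$ is forced, a contradiction.

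To attain the bound, take three agents and objects $a,b,y,z$ with capacities $1,1,3,3$. Use the mechanism above with $P:a,b,y,z$ and $P':a,b,z,y$. Only the first position of $P'$ is forced. So reporting $P'$ guarantees $a$, while $w_1(P)=3$. \done

\subsection*{Proof of Theorem \ref{thm:scheme} and Corollary \ref{cor:det}}

The first statement follows from Theorem \ref{thm:char}, because by Lemma \ref{lem:range} we can have $w_i(P)<k(P)$ only if $S(P)$ is a nonempty maximal scarce set. It is immediate that (c) implies (a).

\subsubsection*{(a) implies (b)}

Suppose that $|D_S|>q_a$ for some $a\in S$. Take $i\in D_S$ and a report $P$ that ranks $a$ first and $S$ on top. Choose a test allocation for $(i,P,k,S)$ in which all holders of $a$ belong to $D_S$. At a test profile, $i$ and these holders rank $S$ on top, so they are protected. By Lemma \ref{lem:test}(c), every rank-efficient allocation gives one of them rank $k=|S|+1$. So $D$ is not implemented.

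\subsubsection*{(b) implies (c)}

Given a profile, say that an allocation \emph{violates} agent $i$ if she is protected at her report $P_i$ and is placed outside $S(P_i)$.

\begin{claim}\label{claim:honor}
At every profile, some $v$-minimizing allocation violates no agent.
\end{claim}

\emph{Proof.} Take a $v$-minimizing allocation that violates as few agents as possible. Suppose that it violates an agent $i$ who reports $P$, and let $S=S(P)$. She receives $p_k$, which is unforced by Lemma \ref{lem:range}(c). By Lemma \ref{lem:exchange}(a), all $q_{p_1}$ holders of $p_1$ rank $S$ on top. Since $i\in D_S$ and $|D_S|\leq q_{p_1}$, some holder $j$ is not in $D_S$, and so is not protected at her report. An exchange with $j$ removes one violation and creates none, a contradiction. \done

\medskip
Let $t(i,P)=k-1$ if $i$ is protected at $P$, and $t(i,P)=k$ otherwise. Any mechanism that selects only allocations as in Claim \ref{claim:honor} has $w_i(P)\leq t(i,P)$. For $t=t(i,P)$, a test allocation for $(i,P,t,T_{t-1})$ is such an allocation at its test profiles: it is $v$-minimizing, it gives $p_t$ to $i$, and it gives first choices to all others. So the mechanism that draws uniformly from all allocations as in Claim \ref{claim:honor} implements $D$.

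\subsubsection*{Deterministic implementation}

A deterministic mechanism selects one allocation per profile, so different pairs $(i,P)$ need different test profiles.

\begin{lem}\label{lem:separate}
Let $M\geq3$. Let $Z$ be a set of pairs $(i,P)$, each with a given position $t$ such that $2\leq t\leq k(P)$. One can designate for each $(i,P)\in Z$ a test allocation for $(i,P,t,T_{t-1})$ and a test profile for it, so that different pairs have different profiles. Moreover, no agent other than $i$ reports $P$ in the profile of $(i,P)$, unless $N=2$ or $t=M=3$.
\end{lem}

\emph{Proof.} Place the agents on a circle in the order $1,\ldots,N$. Give $p_t$ to $i$. Then let the agents $i+1,i+2,\ldots,i-1$ take in turn the $P$-best object that has a vacant seat. This is a test allocation $\alpha$, and the holders of $p_1$ are $i+1,\ldots,i+q_{p_1}$.

Define $\hat P$ from $P$ as follows. If $t\neq3$, swap positions 2 and 3. If $t=3<M$, swap positions 3 and 4. If $t=M=3$, let $\hat P=P$. In each case, $\hat P$ ranks $p_1$ first and $T_{t-1}$ on top. Let $i$ report $P$, let the holders of $p_1$ report $\hat P$, and let every other agent $j$ report $P$ with $\alpha_j$ moved to the top. Make one exception: if $N=2$ and $i=1$, agent 2 reports $P$. This is a test profile, and it satisfies the last sentence of the lemma.

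It remains to recover $i$ from the profile, since $P$ is then her report. The object $p_1$ is the only one ranked first by more agents than its capacity. If $q_{p_1}<N-1$, the agents who rank it first form a proper arc of the circle, and $i$ is the first agent of that arc. If $q_{p_1}=N-1$, then $t=k=2$ and $\hat P\neq P$. For $N\geq3$, agent $i$ is then the only agent whose report is shared by nobody else. For $N=2$, we have $i=1$ if the two reports coincide, and $i=2$ if they do not. \done

\medskip
Apply Lemma \ref{lem:separate} to all pairs with $t(i,P)\geq2$, using the positions $t(i,P)$. At a designated profile, select its test allocation. At any other profile, select one allocation given by Claim \ref{claim:honor}. This mechanism is deterministic and $v$-minimizing, and it violates no agent, so $w_i(P)\leq t(i,P)$. Equality is trivial if $t(i,P)=1$, and otherwise follows from the designated profile of $(i,P)$. This proves Theorem \ref{thm:scheme}.

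For Corollary \ref{cor:det} with $M\geq3$, take the empty scheme and $v_m=m$. Given a profile, construct for each agent $i$ with $k(P_i)\geq2$ the designated profile of $(i,P_i)$, and compare it with the given one. If one of them matches, return its test allocation. Otherwise return any rank-minimizing allocation, found by solving one linear assignment problem. Both steps take polynomial time. For $M=2$, the second step alone suffices, by Proposition \ref{prop:bad}. \done

\subsection*{Proof of Theorem \ref{thm:sd}}

I first restate regularity in terms of maximal scarce sets.

\begin{lem}\label{lem:regular}
The market is regular if and only if every maximal scarce set $S$ with $|S|\geq2$ satisfies:
\begin{enumerate}
\item[(E1)] all objects in $S$ have the same capacity;
\item[(E2)] for each $a\in S$, there is $o\notin S$ such that $(S\setminus\{a\})\cup\{o\}$ is scarce.
\end{enumerate}
\end{lem}

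\emph{Proof.} Under (R1) there is no such set $S$. Under (R2), every scarce set with at least two objects is a proper subset of $C$. This gives (E1), and also (E2) with $o\in C\setminus S$.

Conversely, assume (E1) and (E2), and suppose that (R1) fails. Every scarce pair extends to a maximal scarce set, so its two objects have equal capacities. Fix $a\in C$. Some pair is scarce and $a$ has the smallest capacity, so $a$ belongs to a scarce pair, and $|C|\geq2$. For $b\notin C$, the pair $\{a,b\}$ has unequal capacities and so is not scarce. Thus $q_b\geq N-\qmin$. It follows that every scarce set with at least two objects lies in $C$. If $C$ were scarce, it would be maximal, and (E2) would give a scarce set of $|C|$ objects that does not lie in $C$. Hence $q(C)\geq N$, and (R2) holds. \done

\medskip
Let $S(P)$ be a maximal scarce set with at least two objects. By definition, position $k-1$ of $P$ is forced exactly when the requirement in (E2) holds for $a=p_{k-1}$.

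Suppose that the market is regular, and let $i$ be $\tau$th in the order. If $k$ is forced, then $w_i(P)=k$. Otherwise, $S(P)$ is a nonempty maximal scarce set. Its objects have a common capacity $c$, and position $k-1$ is forced, by (E2) or because $k-1=1$. By Lemma \ref{lem:sd}, $w_i(P)=k$ if $\tau>c$, and $w_i(P)=k-1$ if $\tau\leq c$. By Lemma \ref{lem:range}(c), which of these cases applies depends only on $\tau$ and $S(P)$. So Theorem \ref{thm:char} shows that $SD^v$ is NOM.

Suppose that (E2) fails for $S$ and $a$. Let $P$ rank $S$ on top, with $a$ in position $k-1$. That position is unforced, so the first agent in the order has worst-case rank $k-2$, which violates condition (a).

Suppose that (E1) fails, so $q_a<q_b$ for some $a,b\in S$. Consider the agent who is $q_b$th in the order; she exists because $q_b<N$. Let her rank $S$ on top. By Lemma \ref{lem:sd}, her worst-case rank is $|S|+1$ if she ranks $a$ first, and at most $|S|$ if she ranks $b$ first. This violates condition (b). \done

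\subsection*{Proof of Theorem \ref{thm:uniform}}

For a report $P$ with $k\geq2$, define
\[
e(P)=N-q(S(P)),\qquad \lambda(P)=\frac{q_{p_1}}{q_{p_1}+e(P)}.
\]
Note that $1\leq e(P)\leq q_{p_k}$. At a profile in which $i$ reports $P$, let $x_m$ be the probability that she receives $p_m$.

\begin{lem}\label{lem:lottery}
For any rank-efficient mechanism with ETE, any agent $i$, and any $P$ with $k\geq2$, there is a profile in which $i$ reports $P$, $x_1=\lambda(P)$ and $x_k=1-\lambda(P)$.
\end{lem}

\emph{Proof.} Write $S=S(P)$ and $e=e(P)$. Let $q_{p_1}+e$ agents, including $i$, report $P$. For each $o\in S\setminus\{p_1\}$, let $q_o$ agents rank $o$ first and $S$ on top. Every allocation leaves at least $e$ agents outside $S$, with rank at least $k$. It is feasible to give $p_k$ to $e$ of the agents who report $P$, and first choices to all others. So every rank-efficient allocation gives rank 1 to $q(S)$ agents and rank $k$ to $e$ agents. At most $q_{p_1}$ of those who report $P$ get rank 1, and there are only $q(S)-q_{p_1}$ other agents. So exactly $q_{p_1}$ of those who report $P$ get $p_1$, and the other $e$ get $p_k$. Now apply ETE. \done

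\begin{lem}\label{lem:count}
Under $U^v$, if position $m\leq k$ of $P$ is unforced, then at every profile in which $i$ reports $P$,
\[
q_{p_1}\,x_m\leq\bigl(N-q(T_{m-1})\bigr)\,x_1.
\]
\end{lem}

\emph{Proof.} Consider the pairs $(\alpha,j)$ in which $\alpha$ is $v$-minimizing, $\alpha_i=p_m$ and $\alpha_j=p_1$. Each $v$-minimizing $\alpha$ with $\alpha_i=p_m$ appears in $q_{p_1}$ pairs. An exchange with $j$ turns $\alpha$ into a $v$-minimizing allocation $\beta$ in which $\beta_i=p_1$, the set $T_{m-1}$ is full, and $\beta_j\notin T_{m-1}$. The pair $(\beta,j)$ determines $\alpha$. Each such $\beta$ has exactly $N-q(T_{m-1})$ agents outside $T_{m-1}$, so it arises from at most that many pairs. Dividing the resulting inequality by the number of $v$-minimizing allocations proves the lemma. \done

\medskip
Say that a mechanism is \textbf{bounded at $P$} if $q_{p_1}x_k\leq e(P)x_1$ for every agent who reports $P$, at every profile. By Lemma \ref{lem:count}, $U^v$ is bounded at every report whose critical rank is unforced.

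\begin{lem}\label{lem:criterion}
Let $\psi$ be rank-efficient and satisfy ETE.
\begin{enumerate}
\item[(a)] Suppose that every maximal scarce set satisfies (E1). Suppose also that, whenever position $k$ of $P$ is unforced, $\psi$ is bounded at $P$ and $p_{k-1}$ is certain at $(i,P)$ for all $i$. Then $\psi$ is NOM in expectation.
\item[(b)] Suppose that a maximal scarce set $S$ contains objects $a,b$ with $q_a<q_b$, and that $\psi$ is bounded at some $P'$ that ranks $b$ first and $S$ on top. Then $\psi$ is not NOM in expectation.
\end{enumerate}
\end{lem}

\emph{Proof.} (a) Fix $i$, $P$, $P'$, and $u$ consistent with $P$. If an object outside $S(P)$ is certain at $(i,P')$, then
\begin{equation}\label{eq:certain}
V_i(P',u)\leq u(p_k)\leq V_i(P,u).
\end{equation}
Otherwise, the objects that are certain at $(i,P')$ lie in the scarce set $S(P)$. By Lemma \ref{lem:range}, position $k'$ of $P'$ is then unforced, and $S(P')$ is a nonempty maximal scarce set. All of its objects are certain at $(i,P')$, by Lemma \ref{lem:range} and the hypothesis. So $S(P')=S(P)$. Hence $k'=k$, position $k$ of $P$ is unforced, and by (E1) we have $\lambda(P')=\lambda(P)=:\lambda$.

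The object $p_{k-1}$ is certain at $(i,P')$. Also $u(p'_1)\leq u(p_1)$ and $u(p'_k)\leq u(p_k)$. Applying Lemma \ref{lem:lottery} to $P'$, we get
\[
V_i(P',u)\leq\theta:=\min\bigl\{u(p_{k-1}),\ \lambda u(p_1)+(1-\lambda)u(p_k)\bigr\}.
\]
Now take any lottery that $i$ receives by reporting $P$. Boundedness says that $x_1\geq\lambda x_k/(1-\lambda)$. So this lottery is a mixture of the lottery $(\lambda,1-\lambda)$ on $(p_1,p_k)$, with weight $x_k/(1-\lambda)$, and a lottery on $S(P)$. Each of the two has expected utility at least $\theta$. Thus $V_i(P,u)\geq\theta$.

(b) Let $P$ rank $a$ first and $S$ on top, and let $\mathbf{1}_S$ be the indicator function of $S$. Lemma \ref{lem:lottery} gives $V_i(P,\mathbf{1}_S)\leq\lambda(P)$. When $i$ reports $P'$, boundedness gives $q_bx_k\leq e(P')(1-x_k)$, that is, $1-x_k\geq\lambda(P')$. Therefore
\[
V_i(P',\mathbf{1}_S)\geq\lambda(P')>\lambda(P)\geq V_i(P,\mathbf{1}_S).
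\]
The function $V_i$ is continuous in $u$, being a minimum of finitely many linear functions. Since $\mathbf{1}_S$ is a limit of utilities consistent with $P$, the strict inequality holds for one of them. \done

\medskip
If the market is regular, then (E1) holds, and position $k-1$ is forced whenever $k$ is unforced. So $U^v$ is NOM in expectation by Lemma \ref{lem:criterion}(a). If (E1) fails, it is not, by Lemma \ref{lem:criterion}(b).

Finally, suppose that (E2) fails for $S$ and $a$, and let $X=S\setminus\{a\}$. Let $P'$ rank $S$ on top, with $a$ in position $k'-1$. Positions $k'-1$ and $k'$ are both unforced. By Lemma \ref{lem:count}, whenever $i$ reports $P'$ and has a positive probability of leaving $X$, she also has a positive probability of receiving $p'_1\in X$. There are finitely many profiles, so $V_i(P',\mathbf{1}_X)>0$. Let $P$ be $P'$ with positions $k'-1$ and $k'$ swapped. Position $k'-1$ of $P$ is forced, since $a$ is ranked below it and $X\cup\{a\}$ is scarce. So $V_i(P,\mathbf{1}_X)=0$. As $P$ ranks $X$ on top, $\mathbf{1}_X$ is a limit of utilities consistent with $P$. By continuity, $U^v$ is not NOM in expectation. \done

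\subsection*{Proof of Theorem \ref{thm:ete}}

\subsubsection*{Impossibility}

Let $O=\{a,b,z\}$, where $S=\{a,b\}$ is scarce and $q_a<q_b$. Then $S$ is a maximal scarce set. Let $P':b,a,z$, whose third position is unforced. By Lemma \ref{lem:criterion}(b), it suffices to show that every rank-efficient mechanism with ETE is bounded at $P'$.

Fix a profile, and let $J\neq\emptyset$ be the set of agents who report $P'$. Suppose that a rank-efficient allocation gives $z$ to a member of $J$. By Lemma \ref{lem:exchange}, $S$ is full, so exactly $e(P')$ agents receive $z$. By the same lemma, all $q_b$ holders of $b$ rank $b$ first and $S$ on top. With three objects, this means that they belong to $J$. So every rank-efficient allocation $\alpha$ satisfies
\[
q_b\,|\{j\in J:\alpha_j=z\}|\leq e(P')\,|\{j\in J:\alpha_j=b\}|.
\]
Taking expectations and using ETE gives $q_bx_3\leq e(P')x_1$, as required.

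\subsubsection*{Existence}

If the market is regular, use $U^v$. Otherwise some pair is scarce, so $N\geq3$ and $M\geq3$. Apply Lemma \ref{lem:separate} to the set $Z$ specified below. Let $\psi$ select the test allocation at each designated profile, and agree with $U^v$ elsewhere. Then $\psi$ is $v$-minimizing. It also satisfies ETE: at the designated profile of $(i,P)$, nobody shares $i$'s report, and all other agents receive their first choices.

\textbf{Case 1: $M\geq4$.} Let $Z$ consist of all pairs with $k(P)\geq2$, with $t=k(P)$. Then the critical object is certain at every report. By Lemma \ref{lem:range}(a) and (d), the objects that are certain at any $(i,P')$ form a set that is not scarce. For any true preference $P$, one of them therefore lies outside $S(P)$, and \eqref{eq:certain} holds.

\textbf{Case 2: $M=3$, and every scarce pair has equal capacities.} Every maximal scarce set has at most two objects, so (E1) holds. Let $Z$ consist of all pairs with $k(P)=3$, with $t=2$. Then $p_{k-1}$ is certain at $(i,P)$ whenever $k\geq2$: by construction if $k=3$, and because it is forced if $k=2$. At a designated profile, no agent with critical rank at least 2 receives her critical object. At all other profiles, Lemma \ref{lem:count} applies. So $\psi$ is bounded at every report whose critical rank is unforced, and Lemma \ref{lem:criterion}(a) completes the proof. \done

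\end{document}
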